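# Vibrational density of states from coherent scattering in a finite momentum range: exponential accuracy and its limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density of states of a coherently scattering glass is usually obtained from the incoherent approximation, whose error is not controlled. We determine how accurately it can be obtained from momentum transfers up to $K$ if the atoms are at least a distance $d$ apart. A single weighted integral of the dynamic structure factor is shown to have an error $\exp[-(1-o(1))Kd]$, as long as the Debye-Waller exponent is small compared to $Kd$. This includes the coherent multiphonon scattering of all orders and needs neither a harmonic nor a Gaussian approximation. No evaluation, linear or nonlinear, has a better exponent. For the one-phonon scattering, weight and error bound are given in closed form. In networks of corner-sharing tetrahedra, two such integrals supply the translational fraction of the low-frequency modes and the true density of states, without a model for the correlations between tetrahedra.

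## I. Introduction

An incoherent scatterer shows the motion of single atoms, and with it the vibrational density of states. Most network glasses scatter coherently. One then averages the intensity over the momentum transfer $Q$ and expects the interference between different atoms to drop out [1].

Fabiani, Fontana and Buchenau [2] extended this incoherent approximation by an oscillation function $S_\omega(Q)$. They fitted it at the boson peak of silica and germania by a sum of a translation and a libration of five coupled tetrahedra [3], and used the fit to correct the density of states. They named three weaknesses of the procedure. The interference in the multiphonon scattering is not calculated, the displacements are taken to be Gaussian, and the cross term between translation and libration is left out.

Other work has tested the incoherent approximation on particular systems: simple lattices [4], models of silica [5], polycrystals [6], simulated network and packing glasses [7] and, with multiphonon terms, a solvable chain [8]. Such tests give no error bar for a sample with unknown modes. One can also transform the data to real space, where the self term separates from the pair terms [9,10], but then one has to face the termination error of the finite $Q$ range.

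The present paper derives error bounds which hold for arbitrary modes, and shows that their exponential decrease with the $Q$ range is the best possible. The work is analytical; all numbers are values of the formulae given.

Section II treats the one-phonon scattering. Section III contains the main result, valid to all orders, and the proof of its optimality. Section IV applies the method to tetrahedral networks. Sections V and VI discuss and summarize the results.

## II. Weighting the incoherent approximation

### A. Definitions

Atom $j=1,\dots,N$ has the mean position $\mathbf r_j$, the displacement $\mathbf u_j(t)$ and the real scattering length $b_j$, normalized to $\sum_j b_j^2=1$. We write $\mathbf r_{jk}=\mathbf r_j-\mathbf r_k$. The state is stationary, and may be classical or quantum mechanical. For two observables, let

$$
(X,Y)=\frac1{2\pi}\int dt\,e^{-i\omega t}\langle X^\dagger(0)Y(t)\rangle ,
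$$

with a sum over components in the case of vectors. At each frequency this is a positive semidefinite Hermitian form, and $\int(X,X)\,d\omega=\langle X^\dagger X\rangle$. Line spectra are to be read as measures. Unless stated otherwise we exclude the elastic line, so constant terms of $X$ and $Y$ do not contribute.

The coherent scattering law is

$$
S(Q,\omega)=\sum_{jk}b_jb_k\left\langle e^{i\mathbf Q\cdot\mathbf r_{jk}}\,(e^{i\mathbf Q\cdot\mathbf u_k},e^{i\mathbf Q\cdot\mathbf u_j})\right\rangle_{\rm dir}, \tag{1}
$$

averaged over the direction $\hat{\mathbf Q}$. We want to determine

$$
G(\omega)=\frac13\sum_j b_j^2\,(\mathbf u_j,\mathbf u_j). \tag{2}
$$

In a classical harmonic solid, $G=k_BT\,g_{\rm gen}(\omega)/2\overline M\omega^2$, where $\overline M$ is the average mass and $g_{\rm gen}$ the generalized density of states. In general, $\omega^2G$ is the velocity autocorrelation spectrum, weighted with the cross sections.

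The structure enters through two numbers. The first is a lower bound $d$ on the distances $r_{jk}$, $j\ne k$. The second is a packing constant $\kappa$ such that

$$
\sum_{k\neq j,\ r_{jk}\le r}(\hat{\mathbf r}_{jk}\cdot\mathbf e)^2\le\frac\kappa3\left(\frac rd\right)^3 \tag{3}
$$

for every atom $j$, every unit vector $\mathbf e$ and every $r\ge d$. Thus an atom has at most $\kappa(r/d)^3$ neighbors within $r$. Eq. (3) is no restriction: nonoverlapping spheres allow at most $(2r/d+1)^3-1$ neighbors, so it always holds with $\kappa=78$.

The data extend up to $Q=K$, and we set $x=Kd$.

### B. The one-phonon scattering

As in Ref. [2], we first take the one-phonon scattering with a common Debye-Waller factor, $S=Q^2e^{-2W}G(\omega)S_\omega(Q)$, where

$$
G\,S_\omega(Q)=\sum_{jk}b_jb_k\left\langle e^{i\mathbf Q\cdot\mathbf r_{jk}}(\hat{\mathbf Q}\cdot\mathbf u_k,\hat{\mathbf Q}\cdot\mathbf u_j)\right\rangle_{\rm dir}. \tag{4}
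$$

Let $f_n(z)=j_n(z)/z^n$, with the spherical Bessel function $j_n$. For $0\le Q\le K$ and $0<a<x$, define

$$
p(Q)=\frac{Q^4V(Q)}{3K^5a^2f_4(ia)},\qquad
V(Q)=\Big(1-\frac{Q^2}{K^2}\Big)\,I_2\Big(a\sqrt{1-Q^2/K^2}\Big). \tag{5}
$$

Here $I_2$ is the modified Bessel function, and $V$ is a Kaiser-Bessel window [11]. The weight $p$ is nonnegative and has the integral 1.

**Result 1.** *Let $x\ge12$ and $z_0=\sqrt{x^2-a^2}\ge8$. For any eigenvectors and at every frequency,*

$$
\left|\int_0^Kp(Q)S_\omega(Q)\,dQ-1\right|\le\epsilon,\qquad
\epsilon=\kappa\,\frac{x^2+3z_0^2}{2z_0^6\,f_4(ia)}. \tag{6}
$$

The weighted average of $S/(Q^2e^{-2W})$ therefore equals $G(\omega)$ within the relative error $\epsilon$. Since $f_4(ia)\simeq e^a/2a^5$, the choice $a=x-3$ gives $\epsilon\simeq(e^3/216)\,\kappa x^4e^{-x}$ at large $x$. Table I lists some values.

*Table I. The bound (6) for $a=4x/5$, rounded upwards.*

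| $x$ | 15 | 20 | 25 | 30 |
|---|---|---|---|---|
| $\epsilon/\kappa$ | $3.2\cdot10^{-3}$ | $6.3\cdot10^{-5}$ | $1.3\cdot10^{-6}$ | $2.6\cdot10^{-8}$ |

### C. Derivation of the error bound

The Fourier transform of the window is [11]

$$
\int_{Q<K}V(Q)e^{i\mathbf Q\cdot\mathbf r}d^3Q=4\pi K^3a^2f_3(z),\qquad z^2=\xi^2-a^2,\quad \xi=Kr .
$$

We differentiate twice with respect to $\mathbf r$, using $f_n'=-zf_{n+1}$, and obtain

$$
G\int_0^Kp\,S_\omega\,dQ=\frac13\sum_{jk}b_jb_k\,(\mathbf u_k,H(\mathbf r_{jk})\mathbf u_j),\qquad
H(\mathbf r)=\frac{f_4(z)\,\mathbb 1-\xi^2f_5(z)\,\hat{\mathbf r}\hat{\mathbf r}}{f_4(ia)} . \tag{7}
$$

Since $H(0)=\mathbb 1$, the terms $j=k$ give exactly $G$.

For the other terms we use $J_\nu^2(z)+Y_\nu^2(z)<2/(\pi\sqrt{z^2-\nu^2})$, valid for $z>\nu\ge1/2$ [12]. It gives $|j_4|,|j_5|\le1.2/z$ for $z\ge8$. Let $E(\xi)=\xi^2/z^6$, a decreasing function. For $\xi\ge x\ge12$ we then have

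$$
\xi^2|f_5|\le1.2\,E,\qquad |f_4|\le1.2\,E/12 .
$$

We apply the Cauchy-Schwarz inequality to each of the two parts of $H$. With $T_{jk}=\mathbb 1/12+\hat{\mathbf r}_{jk}\hat{\mathbf r}_{jk}$, this yields

$$
|b_jb_k(\mathbf u_k,H\mathbf u_j)|\le\frac{0.6\,E(Kr_{jk})}{f_4(ia)}\left[b_j^2(\mathbf u_j,T_{jk}\mathbf u_j)+b_k^2(\mathbf u_k,T_{jk}\mathbf u_k)\right]. \tag{8}
$$

By eq. (3), the sum of the $T_{jk}$ with $Kr_{jk}\le\xi$ is at most $(5\kappa/12)(\xi/x)^3\,\mathbb 1$. A summation by parts gives

$$
\sum_{k\ne j}E(Kr_{jk})\,T_{jk}\le\frac{5\kappa}{12}\left[E(x)+\frac3{x^3}\int_x^\infty\xi^2E\,d\xi\right]\mathbb 1
\le\frac{5\kappa}{12}\left[\frac{x^2}{z_0^6}+\frac3{z_0^4}\right]\mathbb 1 .
$$

In the last step, the integral was written as $\int_{z_0}^\infty\xi^3z^{-5}dz$ and $\xi/z\le x/z_0$ was used. Summing eq. (8) over $j\ne k$ now proves eq. (6).

The same derivation bounds the contribution of any subset of the pairs, with the $d$ and $\kappa$ of that subset. We will need this in Section IV.

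## III. Multiphonon scattering and the limit of accuracy

### A. A linear formula for all orders

We return to the full scattering law (1). The only assumption on the motion is that every Cartesian displacement component obeys

$$
\langle u_{j\mu}^{2n}\rangle\le(2n-1)!!\;\sigma^{2n},\qquad n=1,2,\dots \tag{9}
$$

In a harmonic solid, $\sigma^2$ is the largest mean square amplitude. Eq. (9) also admits anharmonic vibrations and local jumps. The Debye-Waller factors may be anisotropic and may differ from atom to atom.

**Result 2.** *For every $0<\delta<1$ there are positive constants $\beta,\eta,C,x_0$ with the following property. If $x\ge x_0$, there is a weight $w(Q)$, depending only on $K$, $d$ and $\delta$, such that*

$$
\int d\omega\left|\int_{\beta K}^Kw(Q)S(Q,\omega)\,dQ-G(\omega)\right|\le C(1+\kappa)\,\sigma^2e^{-(1-\delta)x} \tag{10}
$$

*for every solid obeying eqs. (3) and (9) with $K^2\sigma^2\le\eta x$. Moreover, $\int|w|\,dQ\le Cd^2e^{\delta x}$.*

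The formula needs no iteration and no knowledge of the Debye-Waller factors, and the bound does not depend on $N$. The exponent $K^2\sigma^2$ may grow in proportion to $x$, so multiphonon processes may dominate the data. The bound on $\int|w|\,dQ$ limits the amplification of noise.

The derivation works with the function

$$
\Phi(\mathbf r)=\int w(Q)\,j_0(Qr)\,dQ .
$$

We expand both exponentials of the displacements in eq. (1); the series converge in mean square because of eq. (9). With multi-indices $\gamma,\gamma'\neq0$,

$$
\int wS\,dQ=\sum_{jk}b_jb_k\sum_{\gamma,\gamma'}\frac{(-1)^{|\gamma'|}}{\gamma!\,\gamma'!}\,\partial^{\gamma+\gamma'}\Phi(\mathbf r_{jk})\;(\mathbf u_k^{\gamma'},\mathbf u_j^{\gamma}). \tag{11}
$$

If $\Phi$ were $-r^2/6$ near the origin and zero for $r\ge d$, this would be exactly $G$. The task is to approach both properties, in all derivatives at once, with a limited range of $Q$.

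### B. Construction of the weight

We take $d=1$, so that $K=x$. We fix a small number $\alpha\le1/24$ and set

$$
m=\lceil\alpha x\rceil,\quad \nu=4m+4,\quad x'=x-\nu,\quad \Lambda=e^{1/(2\alpha)},\quad\beta=\frac1{2\Lambda}.
$$

Let $x$ be so large that $\alpha x\ge1$ and $\beta x\ge1$. Then $x'\ge x/2$ and $\Lambda^{-2m}\le e^{-x}$.

We write $X\lesssim Y$ for $X\le Ce^{\theta x}Y$, where $C$ and $\theta$ depend only on $\alpha$, and $\theta\to0$ for $\alpha\to0$. Fixed powers of $x$ and factors $({\rm const}/\alpha)^{2m}$ are $\lesssim1$.

**Derivatives of band-limited functions.** Define $\|F\|=\sup(1+r)^4|F(\mathbf r)|$. Let $\chi(Q)$ be a fixed smooth cutoff, equal to 1 for $Q\le1$ and to 0 for $Q\ge2$. Let $L_k$ multiply the Fourier transform by $\chi(Q/k)$. This is a convolution with $k^3\psi(k\mathbf r)$, where $\psi$ and its derivatives decrease rapidly.

From $1+r\le(1+|\mathbf r-\mathbf y|)(1+|\mathbf y|)$ one gets $\|L_kF\|\le c\|F\|$ and $\|\partial_\mu L_kF\|\le ck\|F\|$ for $k\ge1$. We take the absolute constant $c$ to be at least 9. If the transform of $F$ vanishes for $Q>k$, then $F=L_kF$, and iteration gives the Bernstein inequality

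$$
\|\partial^\gamma F\|\le(ck)^{|\gamma|}\|F\|. \tag{12}
$$

**A function which is small at the neighbors.** In the variable $\zeta=r^2$, let

$$
\phi(\zeta)=\frac{\cos(x'\sqrt{\zeta-1})}{\cosh x'}\left(\frac{\sin\sqrt\zeta}{\sqrt\zeta}\right)^{\nu}.
$$

This entire function has the order $1/2$, the value $\phi(0)=1$ and only real zeros $\zeta_l>1$. Hence $\phi=\prod_l(1-\zeta/\zeta_l)$, with

$$
\sum_l\zeta_l^{-1}=-\phi'(0)=\tfrac12x'\tanh x'+\tfrac16\nu\le\tfrac12x .
$$

It follows that $0\le\phi\le1$ on $[0,1]$ and that $|1/\phi|\le e^{\alpha x}$ for $|\zeta|\le\alpha$.

Let $P$ be the Taylor polynomial of $1/\phi$ of degree $m-1$. Cauchy's estimate bounds its coefficients by $e^{\alpha x}\alpha^{-m}$, so $|P(\zeta)|\lesssim\max(1,|\zeta|)^{m-1}$. We define

$$
\Xi(\mathbf r)=\zeta^{m+1}P(\zeta)\phi(\zeta)=r^{2m+2}+O(r^{4m+2}).
$$

Now take $r\ge1$ and a complex shift $\mathbf y$ with all $|y_\mu|\le\alpha$. Then $\zeta=(\mathbf r+\mathbf y)^2$ satisfies $|\zeta-r^2|\le6\alpha r$ and $|\zeta|\ge3r^2/4$.

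For $b\ge0$ and complex $h$, one has $|{\rm Im}\sqrt{b+h}|\le\min(\sqrt{|h|},|h|/\sqrt b)$. We use the first alternative for $r\le2$ and the second for $r\ge2$. Both $|{\rm Im}\sqrt{\zeta-1}|$ and $|{\rm Im}\sqrt\zeta|$ are then at most $4\sqrt\alpha$. Therefore $|\phi|\le2e^{-x'+4\sqrt\alpha x}|\zeta|^{-2m-2}$, and

$$
|\Xi(\mathbf r+\mathbf y)|\lesssim e^{-x}r^{-4}\qquad(r\ge1). \tag{13}
$$

Together with the bounds on $[0,1]$, this gives $\|\Xi\|\lesssim1$.

As a function of the scalar $r$, the product $r\,\Xi$ is odd, square integrable and of exponential type $x'+\nu=x$. By the Paley-Wiener theorem, its sine transform vanishes for $Q>x$. The same is thus true for the three-dimensional transform of $\Xi$.

**The weight.** We set

$$
\Phi_0=-\frac{(\nabla^2)^m\,\Xi}{(2m+3)!},\qquad\Phi=\Phi_0-L_{\beta x}\Phi_0,\qquad
w(Q)=\frac{Q^2}{2\pi^2}\int\Phi(\mathbf r)e^{-i\mathbf Q\cdot\mathbf r}d^3r. \tag{14}
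$$

This weight vanishes outside $[\beta x,x]$. Since $\nabla^2r^{2l}=2l(2l+1)r^{2l-2}$, we have

$$
\Phi_0=-r^2/6+O(r^{2m+2}). \tag{15}
$$

Let $\lambda=c\Lambda x$. We show that, uniformly in $\gamma$,

$$
|\partial^\gamma(\Phi+r^2/6)|_{\mathbf r=0}\lesssim e^{-x}\lambda^{|\gamma|},\qquad
|\partial^\gamma\Phi(\mathbf r)|\lesssim e^{-x}\lambda^{|\gamma|}r^{-4}\quad(r\ge1). \tag{16}
$$

There are three contributions to consider. In each, we use $3^m(cx)^{2m}/(2m+3)!\lesssim1$, which follows from $(2m)!\ge(2m/e)^{2m}$.

1. *Low derivatives of $\Phi_0$, $|\gamma|\le2m+1$.* At the origin, eq. (15) shows that there is no error. For $r\ge1$ we need derivatives of $\Xi$ of the order $l=2m+|\gamma|\le9\alpha x$. By Cauchy's estimate, they are bounded by the right side of eq. (13) times $l!\,\alpha^{-l}\le(cx)^l$.

2. *High derivatives of $\Phi_0$, $|\gamma|\ge2m+2$.* Eq. (12) gives $\|\partial^\gamma\Phi_0\|\lesssim(cx)^{|\gamma|}=\Lambda^{-|\gamma|}\lambda^{|\gamma|}\le e^{-x}\lambda^{|\gamma|}$.

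3. *The subtracted term.* The transform of $L_{\beta x}\Xi$ vanishes for $Q>x/\Lambda$. Eq. (12) gives $\|\partial^\gamma L_{\beta x}\Phi_0\|\lesssim\Lambda^{-2m}\lambda^{|\gamma|}\le e^{-x}\lambda^{|\gamma|}$.

This proves eq. (16). We also have $\|\Phi\|\lesssim1$, and hence $\int|w|\,dQ\lesssim1$.

### C. Summation of the errors

Hölder's inequality and eq. (9) give $\langle(\mathbf u_j^\gamma)^2\rangle\le(2n-1)!!\,\sigma^{2n}$ for $|\gamma|=n$. In addition,

$$
\int|(X,Y)|\,d\omega\le\langle X^\dagger X\rangle^{1/2}\langle Y^\dagger Y\rangle^{1/2},\qquad\sum_{|\gamma|=n}\frac1{\gamma!}=\frac{3^n}{n!}.
$$

Eq. (3) implies $\sum_{k\ne j}r_{jk}^{-4}\le4\kappa$, and we have $|b_jb_k|\le(b_j^2+b_k^2)/2$. Inserting eq. (16) into eq. (11), we find

$$
\int d\omega\left|\int wS\,dQ-G\right|\lesssim(1+4\kappa)\,e^{-x}\left[\sum_{n\ge1}\frac{(3\lambda\sigma)^n\sqrt{(2n-1)!!}}{n!}\right]^2 .
$$

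We use $(2n-1)!!\le2^nn!$ and the Cauchy-Schwarz inequality with the weights $2^{-n}$. The squared bracket is then at most

$$
e^{36\lambda^2\sigma^2}-1\le36c^2\Lambda^2x^2\sigma^2\,e^{36c^2\Lambda^2\eta x}.
$$

Finally, we choose $\alpha$ so small that the accumulated $\theta$, including the factor $x^2$, is below $\delta/2$. With $\eta=\delta/(72c^2\Lambda^2)$, Result 2 follows.

### D. The exponent cannot be improved

One might hope to do better with an iteration or a model fit. This is not possible without additional knowledge of the sample.

**Result 3.** *Suppose $S(Q,\omega)$, including the elastic line, is known for all $Q\le K$ within an arbitrarily small but nonzero frequency-integrated error. For any evaluation, any $\sigma$ and any $\kappa\ge3$, the worst-case value of $\int|G_{\rm est}-G|\,d\omega$ over the solids obeying eqs. (3) and (9) is at least*

$$
\frac{\sigma^2}{2\cosh x+4}. \tag{17}
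$$

We construct two solids with the same scattering. For $|q|\le K$, consider the function

$$
\frac{\cos(q\sqrt{\tau^2+d^2})}{(\tau^2+d^2)\sin K\tau}
$$

of the complex variable $\tau$. It is $O(|\tau|^{-2})$ on the circles $|\tau|=(n+\frac12)\pi/K$, so its residues add up to zero. Each of the poles $\pm id$ contributes $-1/(2d\sinh x)$. Adding the poles $n\pi/K$, we obtain

$$
1=\sum_{n=-\infty}^\infty(-1)^nc_n\cos qR_n,\qquad
c_n=\frac{x\sinh x}{x^2+n^2\pi^2},\quad R_n=\sqrt{d^2+\frac{n^2\pi^2}{K^2}}\ge d .
$$

The partial fraction series of $\coth x$ gives $\sum c_n=\cosh x$. Setting $q=0$ then shows that the even and the odd $c_n$ add up to $(\cosh x+1)/2$ and $(\cosh x-1)/2$, respectively. Averaging over $0\le q\le Q$, we arrive at

$$
\sum_{n\ \rm even}c_n[1+j_0(QR_n)]=\sum_{n\ \rm odd}c_n[1+j_0(QR_n)]+2,\qquad Q\le K. \tag{18}
$$

Now take widely separated pairs of equal atoms in a nonscattering frame. A pair is either clamped, or it translates as a whole in its own isotropic harmonic well, with the variance $\sigma^2$ per direction. The inelastic scattering of a moving pair of length $R$ is proportional to $1+j_0(QR)$ times that of a single oscillator, in every phonon order.

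We form two groups. The first contains pairs of the lengths $R_n$ with even $n$, in the proportions $c_n$. The second contains those with odd $n$, and in addition very long pairs in the proportion 2. In one solid only the first group moves, in the other only the second.

By eq. (18), the two solids have the same inelastic scattering for $Q\le K$, and also the same elastic scattering from within the pairs. But the fractions of moving atoms are

$$
\frac{\cosh x+1}{2\cosh x+4}\qquad\text{and}\qquad\frac{\cosh x+3}{2\cosh x+4}.
$$

The two functions $G$ thus differ by $\sigma^2/(\cosh x+2)$ in integral, and any estimate misses one of them by at least half of that.

To obtain finite samples, one truncates the sums and rounds the proportions, with an arbitrarily small error. One then lets the separations and the length of the long pairs exceed a large distance $L$. Each omitted interference term changes the difference of the two spectra by at most a constant times $Q^2\sigma^2/(QL)\le K\sigma^2/L$. For large $L$, eq. (3) holds with $\kappa=3$. This proves Result 3.

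Results 2 and 3 together fix the smallest attainable worst-case error. For fixed $\kappa\ge3$, $Kd\to\infty$ and $K\sigma^2/d\to0$, it is

$$
\sigma^2\exp[-(1+o(1))Kd]. \tag{19}
$$

## IV. Evaluation for tetrahedral networks

### A. Translation and rotation

The silica data of Ref. [2] reach $K=7$ Å$^{-1}$. With the bond length $\ell=1.6$ Å, this is only $x=11.2$. At low frequency, however, the terms within a tetrahedron can be summed exactly, which nearly doubles the effective $d$. We work in the one-phonon approximation of Section II.

Consider regular SiO$_4$ tetrahedra. Every oxygen belongs to two of them, two tetrahedra share at most one corner, and surface atoms are disregarded. The edge length is $s=\ell\sqrt{8/3}$. The bond directions $\mathbf n_i$ obey $\sum_i\mathbf n_i=0$ and $\sum_i\mathbf n_i\mathbf n_i=\frac43\mathbb 1$.

Let the silicon move by $\mathbf t$ and its oxygens by $\mathbf t+\mathbf v_i$. We assume that, at the frequency considered,

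$$
\mathbf n_i\cdot\mathbf v_i=0,\qquad\sum_i\mathbf v_i=0. \tag{20}
$$

This holds for the undistorted tetrahedra of Ref. [2], but it allows symmetric bending as well. It defines the subspace of dimension $2N/3$ to which Shcheblanov and Lemaître [13] assign the lowest part of the silica spectrum. Nothing is assumed about the correlations between tetrahedra.

Counting each oxygen half in each of its tetrahedra, we have $G=G_{\rm tr}+G_{\rm rot}$ with

$$
G_{\rm tr}=\frac{b_{\rm Si}^2+2b_{\rm O}^2}3\sum_{\rm tet}(\mathbf t,\mathbf t),\qquad
G_{\rm rot}=\frac{b_{\rm O}^2}6\sum_{\rm tet}\sum_i(\mathbf v_i,\mathbf v_i).
$$

The second part includes the symmetric bending.

Both eq. (4) and eq. (7) have the form $\frac13\sum b_jb_k(\mathbf u_k,H\mathbf u_j)$, with $H=h_\perp\mathbb 1+(h_\parallel-h_\perp)\hat{\mathbf r}\hat{\mathbf r}$. In eq. (4), $h_\perp=j_0+j_2$ and $h_\parallel=j_0-2j_2$, with the argument $Qr$. Let $\bar h=(h_\parallel+2h_\perp)/3$. The edge directions $\mathbf e_{ik}=\sqrt{3/8}\,(\mathbf n_i-\mathbf n_k)$ satisfy

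$$
\sum_{i\ne k}\mathbf e_{ik}\mathbf e_{ik}=\tfrac12\mathbb 1+\tfrac32\mathbf n_k\mathbf n_k\qquad(k\ \text{fixed}). \tag{21}
$$

The pair terms within one tetrahedron are of three kinds.

1. *Cross terms between $\mathbf t$ and $\mathbf v$.* By eqs. (20) and (21), $H(\ell\mathbf n_k)\mathbf v_k$ and $\sum_{i\neq k}H(s\mathbf e_{ik})\mathbf v_k$ are multiples of $\mathbf v_k$, with factors independent of $k$. They vanish on summation over $k$.

2. *Translation terms.* The bonds give $8b_{\rm Si}b_{\rm O}\bar h(\ell)(\mathbf t,\mathbf t)$, and the edges give $12b_{\rm O}^2\bar h(s)(\mathbf t,\mathbf t)$.

3. *Terms quadratic in $\mathbf v$.* Summing over ordered pairs $i\ne k$, one has $\sum(\mathbf v_i,\mathbf v_k)=-\sum_i(\mathbf v_i,\mathbf v_i)$. Eq. (21) and the Cauchy-Schwarz inequality give $\sum(\mathbf e_{ik}\cdot\mathbf v_i,\mathbf e_{ik}\cdot\mathbf v_k)=\frac\rho2\sum_i(\mathbf v_i,\mathbf v_i)$ with $|\rho|\le1$. A rigid rotation conserves the edge lengths and has $\rho=1$.

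With $\rho$ now denoting the weighted average over the tetrahedra, we obtain the exact decomposition

$$
G\,S_\omega(Q)=G_{\rm tr}F_{\rm tr}(Q)+G_{\rm rot}F_{\rm rot}(Q)+\text{(distant pairs)}, \tag{22}
$$

$$
F_{\rm tr}=1+\frac{8b_{\rm Si}b_{\rm O}\,j_0(Q\ell)+12b_{\rm O}^2\,j_0(Qs)}{b_{\rm Si}^2+2b_{\rm O}^2},\qquad
F_{\rm rot}=1-2j_0(Qs)-(2+3\rho)j_2(Qs).
$$

The distant pairs are those without a common tetrahedron. They contain the entire interference between translation and rotation, and Result 1 bounds their contribution.

### B. Translational fraction and true density of states

Let $d$ and $\kappa$ refer to the distant pairs. Integrating eq. (22) with the weight (5), we find the following.

**Result 4.** *The measurable integral $J=\int p\,S/(Q^2e^{-2W})\,dQ$ obeys*

$$
|J-A\,G_{\rm tr}-B\,G_{\rm rot}|\le\epsilon'G, \tag{23}
$$

*where, with the kernel of eq. (7),*

$$
A=1+\frac{8b_{\rm Si}b_{\rm O}\bar h(\ell)+12b_{\rm O}^2\bar h(s)}{b_{\rm Si}^2+2b_{\rm O}^2},\qquad
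B=1-2h_\perp(s),\qquad
\epsilon'=\epsilon+|h_\parallel(s)-h_\perp(s)| .
$$

Two weights with $\Delta=A_2B_1-A_1B_2\ne0$ determine both parts. In particular, $G_{\rm tr}$ equals $(B_1J_2-B_2J_1)/\Delta$ within $(|B_1|\epsilon_2'+|B_2|\epsilon_1')\,G/|\Delta|$.

Classical equipartition gives $\sum_jM_j(\mathbf u_j,\mathbf u_j)=3Nk_BT\,g(\omega)/2\omega^2$ for the true density of states $g$. Therefore

$$
g(\omega)=\frac{2\overline M\omega^2}{k_BT}\left(G_{\rm tr}+\frac{G_{\rm rot}}{f_{\rm O}}\right),\qquad f_{\rm O}=\frac{Nb_{\rm O}^2\overline M}{M_{\rm O}} . \tag{24}
$$

The factor $f_{\rm O}$ is the oxygen enhancement factor of Ref. [2], 1.49 in silica. The bracket is obtained from the data as

$$
\frac{(B_1-A_1/f_{\rm O})J_2-(B_2-A_2/f_{\rm O})J_1}{\Delta}.
$$

Since the bracket is at least $G/f_{\rm O}$, the relative error of $g$ is at most

$$
\frac{|f_{\rm O}B_1-A_1|\,\epsilon_2'+|f_{\rm O}B_2-A_2|\,\epsilon_1'}{|\Delta|}. \tag{25}
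$$

As an example, we take scattering lengths of 4.149 fm for Si and 5.803 fm for O. We assume $d=20/7\approx2.86$ Å, somewhat below the typical Si-Si distance of 3.1 Å. We also assume $\kappa=10$; the mean density of silica alone would give 6.5. Table II lists the coefficients.

*Table II. Coefficients of eq. (23) for silica under these assumptions.*

| weight | $K$ (Å$^{-1}$) | $a$ | $\bar h(\ell)$ | $A$ | $B$ | $\epsilon'$ |
|---|---|---|---|---|---|---|
| 1 | 7 | 16 | $-0.0578$ | 0.868 | 1.000 | $7.6\cdot10^{-4}$ |
| 2 | 7 | 12 | $-0.0406$ | 0.907 | 1.000 | $2.8\cdot10^{-3}$ |
| 3 | 8.75 | 20 | $-0.0317$ | 0.928 | 1.000 | $2.0\cdot10^{-5}$ |

With $K=7$ Å$^{-1}$, weights 1 and 2 determine $G_{\rm tr}$ within $0.09\,G$ and the true density of states within 6%. With $K=8.75$ Å$^{-1}$, weights 1 and 3 reduce these worst-case errors to $0.013\,G$ and 0.8%. The same formulae apply to germania with its own constants.

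## V. Discussion

### A. Scope of the bounds

Results 1 and 4 have explicit constants and hold at each frequency separately. They presuppose one-phonon data and a common Debye-Waller factor. The numbers of Section IV also presuppose regular tetrahedra, eq. (20) and the stated $d$ and $\kappa$, which a real glass satisfies only approximately. They bound the interference error, not the counting errors or the multiple scattering.

The weight (5) extends to $Q=0$. An inaccessible range $Q<Q_1$ carries little weight, at most $92\,(Q_1/K)^5$ for $a=16$. It may contain the Brillouin line, however, so its contribution must be measured or bounded separately.

Result 2 needs no one-phonon approximation, no common Debye-Waller factor and no data at the smallest $Q$. Its error is integrated over frequency, in the representation $g_{\rm gen}/\omega^2$ customary for the boson peak. Its constants have not been optimized. It settles the exponent, but does not supply a useful numerical error bar for silica at 7 Å$^{-1}$.

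Result 3 is a worst-case statement. Knowledge of the structure or of the forces can improve on it, as Section IV shows. All results carry over to x-rays if the atomic form factors have a common $Q$ dependence.

### B. Comparison to earlier work

The separation of self and pair terms in real space is an established idea [9,10]. The mathematical ingredients are known as well. The estimate of Section II.C is of the type introduced by Ingham [14]. The cosine in $\phi$ is the Dolph-Chebyshev pattern of antenna theory [15], and the distances $R_n$ are the extrema of such a pattern. The truncated reciprocal series comes from the design of maximally flat filters [16]. To our knowledge, the bounds for arbitrary modes, the inversion to all orders with the matching limit (19), and the separation (23) have not been given before.

The recent evaluation by Mizuno and Minamitani [7] uses a flat average over a high-$Q$ window, which reproduces their simulated spectra well. In general, a flat average converges only with a power of $x$. For dilute translating pairs of length $d$, one has $S_\omega=1+j_0(Qd)$, and the average over $[K/2,K]$ has the error $2[{\rm Si}(x)-{\rm Si}(x/2)]/x$. This oscillates with an envelope proportional to $x^{-2}$ and amounts to 1.1% at $x=20$, where eq. (6) guarantees less than 0.02%.

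For a compound, Ref. [7] also needs a frequency-dependent effective mass calculated from the eigenvectors. Where eq. (20) holds, eq. (24) takes this information from the scattering itself.

### C. The translation at the boson peak

Ref. [2] finds a translational fraction of 0.45 in silica, against a Debye expectation of 0.2. The difference is well above the interference bound of 0.09 at $K=7$ Å$^{-1}$. Sufficiently precise data in this range can therefore test it without the five-tetrahedra model. We have not carried out this test.

One should not identify $G_{\rm tr}$ with a number of sound waves. For two rigid tetrahedra with the rotation vectors $\boldsymbol\vartheta$ and $\boldsymbol\vartheta'$, the common oxygen requires $\mathbf t+\ell\,\boldsymbol\vartheta\times\mathbf n=\mathbf t'+\ell\,\boldsymbol\vartheta'\times\mathbf n'$. Hence

$$
\ell\,\boldsymbol\vartheta\cdot(\mathbf n\times\mathbf n')=(\mathbf t'-\mathbf t)\cdot\mathbf n' .
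$$

If the normals $\mathbf n\times\mathbf n'$ of its four bent bridges span space, a tetrahedron cannot rotate without a translation relative to its neighbors. Librational modes thus contribute to $G_{\rm tr}$, in line with the remark in Ref. [2] that the libration comes with translational shifts.

## VI. Summary

Coherent scattering up to the momentum transfer $K$ determines the generalized density of states with an error $\exp[-(1+o(1))Kd]$, provided the Debye-Waller exponent is small compared to $Kd$. One linear integral attains this accuracy, including multiphonon, anharmonic and non-Gaussian effects, and no evaluation has a better exponent.

For one-phonon data, a positive weight in closed form gives an explicit error bound at every frequency. In tetrahedral networks, the interference between translation and rotation cancels within each tetrahedron and is exponentially suppressed by the weight for all other pairs. Two integrals then give the translational fraction and the true density of states.
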